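\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, hyperref}

\newcommand{\yref}{y_{\mathit{ref}}}
\newcommand{\wdist}{w_{\mathit{dist}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\ran}{\mathcal{R}}
\renewcommand{\ker}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\pmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\pmatsmall}[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
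\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Rates in Robust Regulation of PHS]{Optimal Convergence Rates in Robust Regulation of Distributed Port-Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study output tracking and disturbance rejection for impedance passive port-Hamiltonian systems of arbitrary order with boundary control. The passive internal model controller is shown to achieve tracking, for all values of its gains, if and only if the plant has no transmission zeros at the frequencies of the signals. The tracking error then always decays as $o(t^{-1/2})$. Neither stabilizability nor well-posedness of the plant is assumed. We also characterise exponential closed-loop stability, and we obtain sharp error estimates in the polynomially stable case. An example with two coupled transport equations shows that no finite-dimensional linear controller can guarantee a better rate than $o(t^{-1/2})$.
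\end{abstract}

\maketitle

\section{Introduction}

This paper concerns robust output regulation of linear \emph{port-Hamiltonian systems} (PHS)~\cite{LeGZwa05,JacZwa12} of order $N\geq 1$ on a bounded interval $[a,b]$,
\begin{subequations}
\label{eq:PHS}
\begin{align}
\frac{\partial x}{\partial t}&=\sum_{j=1}^N P_j\frac{\partial^j}{\partial z^j}(\cH x)+(P_0-G_0)\cH x+B_d(z)w_1(t),\\
\label{eq:PHSbc}
W_1\pmat{f_\partial(t)\\e_\partial(t)}&=u(t)+w_2(t),\qquad W_2\pmat{f_\partial(t)\\e_\partial(t)}=w_3(t),\\
y(t)&=\tilde W\pmat{f_\partial(t)\\e_\partial(t)}.
\end{align}
\end{subequations}
The input $u$ and the output $y$ both have $p$ components. We want the \emph{regulation error} $e(t)=y(t)-\yref(t)$ to converge to zero in the presence of the disturbance $\wdist=(w_1,w_2,w_3)$. The signals are
\begin{equation}
\label{eq:signals}
\yref(t)=\sum_{\mu\in\Omega}e^{\mu t}y_\mu,\qquad \wdist(t)=\sum_{\mu\in\Omega}e^{\mu t}w_\mu,
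\end{equation}
where the set $\Omega=\{0,\pm i\omega_1,\ldots,\pm i\omega_q\}$ with $0=\omega_0<\omega_1<\cdots<\omega_q$ is known and the amplitudes are not. We use the passive internal model controller
\begin{subequations}
\label{eq:contr}
\begin{align}
\dot x_c(t)&=J_cx_c(t)-\delta_cB_ce(t),\\
u(t)&=\delta_cB_c^\ast x_c(t)-D_ce(t),
\end{align}
\end{subequations}
with a skew-adjoint $J_c$ and gains $\delta_c>0$ and $\re D_c>0$.

Our starting point is the main theorem of Paunonen, Le Gorrec and Ram\'irez~\cite{PLR}. It gives exponential tracking for impedance passive PHS with $N\leq 2$ and Lipschitz continuous $\cH$ under three conditions: there are no transmission zeros in $\Omega$, every feedback $u=-Ky$ with $K>0$ stabilizes the plant exponentially, and $\delta_c$ is small. A related low-gain design appears in~\cite{HumPau18}. For \emph{well-posed} passive plants the gain need not be small, as Rebarber and Weiss showed~\cite{RebWei03}. Paunonen~\cite{Pau19} treated regular plants that are only strongly stabilizable, and derived non-uniform rates for the error from resolvent bounds. Resolvent bounds for coupled passive boundary control systems that need not be well-posed are due to Nicaise, Paunonen and Seifert~\cite{NPS}. Most recently, Li, Zhou and Weiss~\cite{LZW} removed the stability assumption for well-posed plants whose imaginary spectrum is countable and whose imaginary eigenvalues are observable. Their conclusion is that the error tends to zero after low-pass filtering.

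That passivity makes the error square integrable is a familiar argument; see, e.g.,~\cite{GovPau25}. To our knowledge, however, every existing \emph{rate} for the error is inherited from a rate for the state, and so requires a quantitative stabilizability assumption. For PHS such properties are fragile, since they may depend on arithmetic relations between wave speeds~\cite{DagZua06}.

We show that no such assumption is needed. For any order $N$, any bounded and coercive $\cH$, and all gains, absence of transmission zeros in $\Omega$ is necessary and sufficient for tracking, and it implies
\[
\norm{e(t)}=o(t^{-1/2}),\qquad t\to\infty.
\]
This holds even if the state decays arbitrarily slowly, or not at all. The rate is optimal among all finite-dimensional linear controllers. If $\cH$ has bounded variation, we prove the same rate in a time-averaged sense for all initial states of finite energy, and we show that the error gains a factor $t^{-1/2}$ over the state. Finally, the stabilizability condition of~\cite{PLR}, for a single $K$, turns out to be the exact additional condition for exponential closed-loop stability, whatever the gains.

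The rate comes from a short trace estimate for contraction semigroups with Hilbert--Schmidt resolvent. It was suggested by the Nikolskii-type inequality of Borwein and Erd\'elyi~\cite{BorErd06} for finite-dimensional shift invariant spaces. The finite energy result needs in addition a Hilbert--Schmidt bound for PHS that is uniform in the frequency.

Section~\ref{sec:main} states the results for PHS. Sections~\ref{sec:BCS}--\ref{sec:rates} prove them, first for abstract boundary control systems and then for~\eqref{eq:PHS}. The example establishing optimality is in Section~\ref{sec:example}, and Section~\ref{sec:concl} concludes.

\smallskip
\noindent\textbf{Notation.}
All spaces are complex. Since the coefficients of~\eqref{eq:PHS} are real, real data and real gains give real solutions. We write $D(A)$, $\ker(A)$, $\ran(A)$, $\sigma(A)$ and $\rho(A)$ for the domain, kernel, range, spectrum and resolvent set, and $R(\lambda,A)=(\lambda-A)^{-1}$. For a matrix $K$ we put $\re K=\frac12(K+K^\ast)$. The Hilbert--Schmidt norm is $\norm{\cdot}_{\HS}$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the vectors and the frequency under consideration.

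\section{The Main Results for PHS}
\label{sec:main}

The matrices $P_j,G_0\in\R^{n\times n}$ satisfy $P_j^T=(-1)^{j+1}P_j$ for $0\leq j\leq N$ and $G_0=G_0^T\geq0$, and $P_N$ is invertible. The function $\cH:[a,b]\to\R^{n\times n}$ is measurable, with $\cH(z)=\cH(z)^T$ and $\kappa I\leq\cH(z)\leq\kappa^{-1}I$ for some $\kappa>0$. The entries of $B_d(\cdot)$ are in $L^2(a,b)$.

Let $Q\in\R^{nN\times nN}$ have the blocks $Q_{ij}=(-1)^{i-1}P_{i+j-1}$ for $i+j\leq N+1$ and $Q_{ij}=0$ otherwise. With $v=\cH x$ and $\Phi=(v,v',\ldots,v^{(N-1)})^T$, the \emph{boundary port variables} of~\cite{LeGZwa05} are
\[
f_\partial=\tfrac1{\sqrt2}Q\bigl(\Phi(b)-\Phi(a)\bigr),\qquad e_\partial=\tfrac1{\sqrt2}\bigl(\Phi(b)+\Phi(a)\bigr).
\]
Our only standing hypothesis is the passivity condition of~\cite{PLR}.

\begin{assumption}
\label{ass:PHS}
Let $\Sigma=\pmatsmall{0&I\\I&0}\in\R^{2nN\times 2nN}$. The matrices $W_1,\tilde W\in\R^{p\times 2nN}$ and $W_2\in\R^{(nN-p)\times 2nN}$ have the following properties.
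\begin{itemize}
\item[\textup{(a)}] $W=\pmatsmall{W_1\\W_2}$ has full rank, and $W\Sigma W^T\geq0$.
\item[\textup{(b)}] $\iprod{(W_1^T\tilde W+\tilde W^TW_1-\Sigma)g}{g}\geq0$ for $g\in\ker(W_2)$.
\end{itemize}
\end{assumption}

The plant is \emph{energy preserving} if $G_0=0$ and equality holds in (b). For $\re K>0$ we write $A_K$ for the generator of the semigroup obtained from~\eqref{eq:PHS} with $u=-Ky$ and $\wdist=0$.

\begin{definition}
\label{def:zero}
The plant has \emph{no transmission zero} at $\mu\in i\R$ if for every $y_0\in\C^p$ it has, for $\wdist=0$ and a suitable input, a classical solution $x(t)=e^{\mu t}x_0$ with output $e^{\mu t}y_0$.
\end{definition}

If $\mu$ is in the resolvent set of the plant, or of some $A_K$, this says that the corresponding transfer function is invertible at $\mu$. The definition also applies when the plant has undamped hidden modes at $\mu$.

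\begin{definition}
\label{def:contr}
The controller~\eqref{eq:contr} on $X_c=\C^{p(2q+1)}$ has the parameters
\[
J_c=\diag(0_p,J_c^1,\ldots,J_c^q),\quad J_c^k=\pmat{0&\omega_kI_p\\-\omega_kI_p&0},\quad B_c^\ast=[I_p,I_p,0,\ldots,I_p,0].
\]
The gains $\delta_c>0$ and $D_c\in\C^{p\times p}$ with $\re D_c>0$ are arbitrary.
\end{definition}

An initial state is \emph{compatible} if $\cH x(\cdot,0)\in H^N(a,b;\C^n)$ and~\eqref{eq:PHSbc} holds at $t=0$, with $u(0)$ given by~\eqref{eq:contr}. These are the initial states of classical solutions. For other initial states the error is defined in $L^2_{\mathrm{loc}}$ by continuous extension; see Section~\ref{sec:steady}.

\begin{theorem}
\label{thm:main}
Let Assumption~\textup{\ref{ass:PHS}} hold, and consider any controller in Definition~\textup{\ref{def:contr}}.
\begin{itemize}
\item[\textup{(a)}] We have $e(t)\to0$ for all signals~\eqref{eq:signals} and all compatible initial states if and only if the plant has no transmission zeros in $\Omega$. In this case
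\begin{equation}
\label{eq:rate}
\sqrt t\,\norm{e(t)}\to0,\qquad t\to\infty.
\end{equation}
\item[\textup{(b)}] If there are no transmission zeros in $\Omega$ and $\cH$ has bounded variation, then for all signals~\eqref{eq:signals} and all $x(\cdot,0)\in L^2(a,b;\C^n)$ and $x_c(0)\in X_c$,
\begin{equation}
\label{eq:rateL2}
t\int_t^{t+1}\norm{e(s)}^2\,ds\to0,\qquad t\to\infty.
\end{equation}
\end{itemize}
\end{theorem}

The controller does not depend on the plant. Hence~\eqref{eq:rate} survives every perturbation that preserves Assumption~\ref{ass:PHS} and creates no zero in $\Omega$. In contrast to~\cite{PLR}, the perturbed closed-loop system is not required to be stable. The next result describes when the convergence is faster.

\begin{theorem}
\label{thm:fast}
Let Assumption~\textup{\ref{ass:PHS}} hold, consider any controller in Definition~\textup{\ref{def:contr}}, and fix any $K\in\C^{p\times p}$ with $\re K>0$.
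\begin{itemize}
\item[\textup{(a)}] The closed-loop system is exponentially stable if and only if there are no transmission zeros in $\Omega$ and $A_K$ generates an exponentially stable semigroup. In this case there is $\alpha>0$ such that $e^{\alpha t}\norm{e(t)}\to0$ for all signals~\eqref{eq:signals} and all compatible initial states.
\item[\textup{(b)}] Assume that there are no transmission zeros in $\Omega$, that $\cH$ has bounded variation, and that $i\R\subset\rho(A_K)$. Let $\beta>0$. If $\norm{R(i\omega,A_K)}=O(\abs{\omega}^\beta)$ as $\abs\omega\to\infty$, then
\begin{equation}
\label{eq:poly}
\Bigl(\int_t^{t+1}\norm{e(s)}^2\,ds\Bigr)^{1/2}=o\bigl(t^{-\frac12-\frac1\beta}\bigr)
\end{equation}
for all signals~\eqref{eq:signals} and all compatible initial states. For energy preserving plants the converse also holds.
\end{itemize}
\end{theorem}

Part (a) contains the main theorem of~\cite{PLR}, with no upper bound on $\delta_c$. Its sufficiency part is known for well-posed plants~\cite{RebWei03,Pau19} and is close to the results of~\cite{NPS}. In part (b), the method of~\cite{Pau19} gives the rate $t^{-1/\beta}$ of the state. Our last result shows that Theorem~\ref{thm:main} is sharp, and that a different finite-dimensional controller would not help.

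\begin{theorem}
\label{thm:sharp}
Let $\Omega$ be given, and let $r:(0,\infty)\to(0,\infty)$ satisfy $\sqrt t\,r(t)\to0$ as $t\to\infty$. There is an energy preserving plant with $N=p=1$, $n=2$ and constant $\cH$, satisfying Assumption~\textup{\ref{ass:PHS}} and having no transmission zeros in $\Omega$, with the following property. For every finite-dimensional linear time-invariant error feedback controller, and for $\yref=0$ and $\wdist=0$, some classical closed-loop solution satisfies
\[
\limsup_{t\to\infty}\frac{\abs{e(t)}}{r(t)}=\infty .
\]
The same is true with $\norm{e}_{L^2(t,t+1)}$ in place of $\abs{e(t)}$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:fast} are proved in Section~\ref{sec:rates}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:example}.

\section{Background on Boundary Control Systems}
\label{sec:BCS}

As in~\cite{PLR}, we work with systems of the form
\begin{equation}
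\label{eq:BCS}
\dot x=\fA_0x+B_dw_1,\qquad \fB x=u+w_2,\qquad \fB_dx=w_3,\qquad y=\fC x.
\end{equation}

\begin{assumption}
\label{ass:BCS}
The Hilbert space $Z$ is continuously embedded in the Hilbert space $X$. We have $\fA_0\in\Lin(Z,X)$, $\fB,\fC\in\Lin(Z,\C^p)$, $\fB_d\in\Lin(Z,\C^{n_3})$ and $B_d\in\Lin(\C^{n_1},X)$. With $\fA=\fA_0\vert_{\ker(\fB_d)}$, the following hold.
\begin{itemize}
\item[\textup{(a)}] $A=\fA\vert_{D(\fA)\cap\ker(\fB)}$ generates a contraction semigroup on $X$.
\item[\textup{(b)}] $\pmatsmall{\fB\\\fB_d}$ is surjective.
\item[\textup{(c)}] $\re\iprod{\fA x}{x}\leq\re\iprod{\fB x}{\fC x}$ for $x\in D(\fA)$.
\end{itemize}
\end{assumption}

We call~\eqref{eq:BCS} energy preserving if equality holds in (c). Definition~\ref{def:zero} now reads $\fC\,\ker(\mu-\fA)=\C^p$. For any $\mu\in i\R$ the Hermitian form
\begin{equation}
\label{eq:form}
[x,g]=\iprod{(\mu-\fA)x}{g}+\iprod{x}{(\mu-\fA)g}+\iprod{\fB x}{\fC g}+\iprod{\fC x}{\fB g}
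\end{equation}
on $D(\fA)$ is nonnegative by (c), and so obeys the Cauchy--Schwarz inequality.

For $\re\lambda>0$ and $u\in\C^p$, (a) and (b) give a unique $L(\lambda)u\in\ker(\lambda-\fA)$ with $\fB L(\lambda)u=u$; see~\cite[Sec.~10.1]{TucWei09}. The transfer function $P(\lambda)=\fC L(\lambda)$ satisfies $\re P(\lambda)\geq0$ by (c).

In this section $X_c$ may be any Hilbert space, $J_c$ any skew-adjoint operator on it, and $B_c\in\Lin(\C^p,X_c)$. Let $d>0$ be the smallest eigenvalue of $\re D_c$. On $Z\times D(J_c)\subset X_e:=X\times X_c$ put
\[
\fA_e=\pmat{\fA_0&0\\-\delta_cB_c\fC&J_c},\qquad
\fB_e=\pmat{\fB+D_c\fC&-\delta_cB_c^\ast\\\fB_d&0},\qquad \fC_e=\pmat{\fC&0}.
\]
The closed-loop system for $x_e=(x,x_c)$ is then
\begin{equation}
\label{eq:CL}
\dot x_e=\fA_ex_e+\pmat{B_dw_1\\\delta_cB_c\yref},\quad \fB_ex_e=\pmat{w_2+D_c\yref\\w_3},\quad e=\fC_ex_e-\yref.
\end{equation}
Let $A_e=\fA_e\vert_{\ker(\fB_e)}$. The choice $X_c=\{0\}$, $D_c=K$ gives the operator $A_K$. The first claim below is a variant of~\cite[Sec.~3]{PLR}.

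\begin{proposition}
\label{prop:CL}
Under Assumption~\textup{\ref{ass:BCS}} the operator $\fB_e$ is surjective, $A_e$ generates a contraction semigroup $T_e(t)$, and
\begin{equation}
\label{eq:diss}
\re\iprod{A_e\xi}{\xi}\leq-\re\iprod{D_c\fC_e\xi}{\fC_e\xi}\leq-d\norm{\fC_e\xi}^2,\qquad\xi\in D(A_e).
\end{equation}
The first inequality is an equality if the plant is energy preserving. For $\re\lambda=1$ the operator $R(\lambda,A_e)-\diag(R(\lambda,A),R(\lambda,J_c))$ has rank at most $2p$, and
\begin{equation}
\label{eq:HSCL}
\norm{R(\lambda,A_e)}_{\HS}\leq\norm{R(\lambda,A)}_{\HS}+\norm{R(\lambda,J_c)}_{\HS}+2\sqrt{2p}.
\end{equation}
\end{proposition}

\begin{proof}
If $\xi=(x,x_c)\in D(A_e)$ and $y=\fC x$, then $x\in D(\fA)$ and $\fB x=\delta_cB_c^\ast x_c-D_cy$. Hence
\[
\re\iprod{A_e\xi}{\xi}\leq\re\iprod{\delta_cB_c^\ast x_c-D_cy}{y}-\re\iprod{\delta_cB_cy}{x_c}=-\re\iprod{D_cy}{y},
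\]
with equality in the energy preserving case.

Let $\re\lambda>0$ and $P_c(\lambda)=D_c+\delta_c^2B_c^\ast R(\lambda,J_c)B_c$, so that $\re P_c(\lambda)\geq dI$. The equation $(\lambda-A_e)(x,x_c)=(f,f_c)$ is equivalent to
\begin{gather*}
x=R(\lambda,A)f+L(\lambda)u,\qquad x_c=R(\lambda,J_c)(f_c-\delta_cB_c\fC x),\\
\bigl(I+P_c(\lambda)P(\lambda)\bigr)u=\delta_cB_c^\ast R(\lambda,J_c)f_c-P_c(\lambda)\fC R(\lambda,A)f.
\end{gather*}
The matrix $I+P_cP$ is invertible. Indeed, $u=-P_cPu$ implies $0\leq\re\iprod{u}{Pu}\leq-d\norm{Pu}^2$, so $Pu=0$ and $u=0$. Thus $\lambda-A_e$ is surjective and the Lumer--Phillips theorem applies.

The formulas show that the difference of resolvents maps into the space $\ran(L(\lambda))\times\ran(R(\lambda,J_c)B_c)$, whose dimension is at most $2p$. For $\re\lambda=1$ its norm is at most $2$, which gives~\eqref{eq:HSCL}. Finally, $\fB_d$ is surjective, and $(\fB+D_c\fC)L(1)=I+D_cP(1)$ is invertible by the argument above. Since $\fB_dL(1)=0$, the operator $\fB_e$ is surjective.
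\end{proof}

\section{Steady States for Tracking and Disturbance Rejection}
\label{sec:steady}

We now use the controller of Definition~\ref{def:contr}. We need only two of its properties: $\sigma(J_c)=\Omega$, and $B_c^\ast$ maps $\ker(\mu-J_c)$ bijectively onto $\C^p$ for each $\mu\in\Omega$. We first locate the undamped modes of the closed-loop system.

\begin{lemma}
\label{lem:eig}
Let Assumption~\textup{\ref{ass:BCS}} hold, $\mu\in i\R$ and $\phi=(\phi_x,\phi_c)\in\ker(\mu-A_e)$. Then $\fC\phi_x=0$, $\phi_c\in\ker(\mu-J_c)$, $\fB\phi_x=\delta_cB_c^\ast\phi_c$, and
\begin{equation}
\label{eq:orth}
\iprod{\phi_x}{(\mu-\fA)g}+\iprod{\fB\phi_x}{\fC g}=0,\qquad g\in D(\fA).
\end{equation}
If $\mu\notin\Omega$, or if the plant has no transmission zero at $\mu$, then $\phi_c=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:diss} we have $\fC\phi_x=0$, and the next two claims follow from the definition of $A_e$. Since $(\mu-\fA)\phi_x=0$, we get $[\phi_x,\phi_x]=0$. Hence $[\phi_x,g]=0$ for all $g$, which is~\eqref{eq:orth}. If $\mu\notin\Omega$, then $\ker(\mu-J_c)=\{0\}$. If $\mu\in\Omega$ is not a zero, choose $g\in\ker(\mu-\fA)$ with $\fC g=\fB\phi_x$. Then~\eqref{eq:orth} gives $\fB\phi_x=0$, so $B_c^\ast\phi_c=0$ and $\phi_c=0$.
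\end{proof}

The following construction adapts that of~\cite[Sec.~4]{PLR} to the case where $\Omega$ may meet $\sigma(A_e)$.

\begin{proposition}
\label{prop:steady}
Let Assumption~\textup{\ref{ass:BCS}} hold and let $A$ have compact resolvent. With each pair of signals~\eqref{eq:signals} one can associate a classical solution $\bar x_e$ of~\eqref{eq:CL} whose error has the form $\sum_{\mu\in\Omega}e^{\mu t}e_\mu$, in such a way that the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] The plant has no transmission zeros in $\Omega$.
\item[\textup{(ii)}] For all signals, $e_\mu=0$ for every $\mu\in\Omega$.
\end{itemize}
Both statements hold if $\Omega\subset\rho(A_e)$.
\end{proposition}

\begin{proof}
By linearity it suffices to treat one $\mu\in\Omega$. Write $w_\mu=(w_{1\mu},w_{2\mu},w_{3\mu})$. By Proposition~\ref{prop:CL} the resolvent of $A_e$ is compact, so $\mu-A_e$ is Fredholm of index zero. Since $\re\iprod{(\mu-A_e)\xi}{\xi}\geq0$, its kernel is orthogonal to its range. Thus $X_e=\ker(\mu-A_e)\oplus\ran(\mu-A_e)$.

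Choose $\eta$ with $\fB_e\eta=(w_{2\mu}+D_cy_\mu,w_{3\mu})$, and decompose
\[
(B_dw_{1\mu},\delta_cB_cy_\mu)-(\mu-\fA_e)\eta=\phi+(\mu-A_e)\psi,\qquad\phi\in\ker(\mu-A_e).
\]
Then $\bar x_e(t)=e^{\mu t}(\eta+\psi+t\phi)$ solves~\eqref{eq:CL}. Write $\eta+\psi=(\Pi,\Gamma)$. Since $\fC\phi_x=0$, the error is $e^{\mu t}e_\mu$ with $e_\mu=\fC\Pi-y_\mu$, and
\begin{equation}
\label{eq:regeq}
(\mu-\fA_0)\Pi+\phi_x=B_dw_{1\mu},\qquad(\mu-J_c)\Gamma+\phi_c=-\delta_cB_ce_\mu.
\end{equation}
The inner product of the second equation with $\chi\in\ker(\mu-J_c)$ gives $\iprod{\phi_c}{\chi}=-\delta_c\iprod{e_\mu}{B_c^\ast\chi}$. Hence $e_\mu=0$ if and only if $\phi_c=0$. By Lemma~\ref{lem:eig}, (i) implies (ii). If $\Omega\subset\rho(A_e)$, then $\phi=0$ and again (ii) holds.

Assume (ii), and take $w_\mu=0$ and any $y_\mu$. Then $\phi_c=0$, so $\fB\phi_x=0$. Moreover $\Pi\in D(\fA)$, and $(\mu-\fA)\Pi=-\phi_x$ by~\eqref{eq:regeq}. Using~\eqref{eq:orth} with $g=\Pi$ we get $\phi_x=0$. Thus $\Pi\in\ker(\mu-\fA)$ and $\fC\Pi=y_\mu$, which proves (i).
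\end{proof}

If a disturbance resonates with a hidden mode, then $\bar x_e$ grows linearly, but the growth is not seen in the output.

An initial state is compatible exactly when $\xi:=x_e(0)-\bar x_e(0)\in D(A_e)$, and then the classical solution is $x_e(t)=\bar x_e(t)+T_e(t)\xi$. In the absence of zeros in $\Omega$ we therefore have
\begin{equation}
\label{eq:error}
e(t)=\fC_eT_e(t)\xi.
\end{equation}
By~\eqref{eq:diss}, $\norm{e}_{L^2(0,\infty)}^2\leq\norm\xi^2/(2d)$. So the map $\xi\mapsto e$ extends continuously to $X_e$, and this defines the error for arbitrary initial states.

\section{Convergence Rates for the Passive Controller}
\label{sec:rates}

The abstract form of our results is as follows.

\begin{theorem}
\label{thm:abstract}
Let Assumption~\textup{\ref{ass:BCS}} hold. If $R(1,A)$ is Hilbert--Schmidt, then the conclusions of Theorems~\textup{\ref{thm:main}(a)} and~\textup{\ref{thm:fast}(a)} hold for~\eqref{eq:BCS}. The conclusions of Theorems~\textup{\ref{thm:main}(b)} and~\textup{\ref{thm:fast}(b)} hold as well, with $X$ in place of $L^2(a,b;\C^n)$, if the condition on $\cH$ is replaced by
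\begin{equation}
\label{eq:uniformHS}
\sup_{\omega\in\R}\norm{R(1+i\omega,A)}_{\HS}<\infty.
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first is the source of the factor $t^{-1/2}$. Its point is that the worst-case output at time $t$ is monotone in $t$, although individual outputs are not.

\begin{lemma}
\label{lem:decay}
Let $A$ generate a contraction semigroup $T(t)$ on a Hilbert space $X$. Let the linear map $C:D(A)\to\C^p$ satisfy $\re\iprod{Ax}{x}\leq-d\norm{Cx}^2$ for some $d>0$ and all $x\in D(A)$.
\begin{itemize}
\item[\textup{(a)}] If $\re\lambda>0$ and $R(\lambda,A)$ is Hilbert--Schmidt, then
\[
t\,\norm{CT(t)R(\lambda,A)}^2\leq\frac{\norm{R(\lambda,A)}_{\HS}^2}{2d},\qquad t>0,
\]
and the left-hand side tends to zero as $t\to\infty$.
\item[\textup{(b)}] Suppose $M=\sup_{\omega\in\R}\norm{R(1+i\omega,A)}_{\HS}<\infty$. For $x\in X$ let $y\in L^2(0,\infty;\C^p)$ be the output $CT(\cdot)x$, defined by continuous extension. Then
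\begin{equation}
\label{eq:gain}
t\int_t^{t+1}\norm{y(s)}^2\,ds\leq\frac{16M^2}{d}\norm{T(t/2)x}^2,\qquad t\geq4,
\end{equation}
and the left-hand side tends to zero as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis implies that $C$ is bounded in the graph norm of $A$, and that $\int_0^\infty\norm{CT(t)x}^2dt\leq\norm x^2/(2d)$ for $x\in D(A)$.

(a) Put $R=R(\lambda,A)$ and $m(t)=\norm{CT(t)R}$. Since $CT(t+s)R=CT(t)R\,T(s)$, the function $m$ is non-increasing. For an orthonormal basis $(\varphi_j)$ of $X$,
\[
\int_0^\infty m(t)^2dt\leq\sum_j\int_0^\infty\norm{CT(t)R\varphi_j}^2dt\leq\frac1{2d}\sum_j\norm{R\varphi_j}^2=\frac{\norm R_{\HS}^2}{2d}.
\]
Both claims follow, because $t\,m(t)^2\leq\int_0^tm^2$ and $t\,m(t)^2\leq2\int_{t/2}^\infty m^2$.

(b) Let $x\in D(A)$, $\tau>0$ and $R_\omega=R(1+i\omega,A)$. Then
\[
CT(\tau)R_\omega^2x=\int_0^\infty se^{-(1+i\omega)s}y(\tau+s)\,ds.
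\]
Plancherel's theorem, part (a), and Plancherel's theorem again give
\begin{align*}
\int_0^\infty s^2e^{-2s}\norm{y(\tau+s)}^2ds
&\leq\frac1{2\pi}\int_\R\norm{CT(\tau)R_\omega}^2\norm{R_\omega x}^2d\omega\\
&\leq\frac{M^2}{2d\tau}\int_0^\infty e^{-2s}\norm{T(s)x}^2ds\leq\frac{M^2}{4d\tau}\norm x^2.
\end{align*}
Since $s^2e^{-2s}\geq1/16$ on $[1,2]$, we obtain $\int_{\tau+1}^{\tau+2}\norm y^2\leq4M^2\norm x^2/(d\tau)$. Apply this to $T(t/2)x$ with $\tau=t/2-1\geq t/4$. This proves~\eqref{eq:gain} on $D(A)$, and hence on $X$. The left-hand side of~\eqref{eq:gain} tends to zero for $x\in D(A)$ by (a), and thus for all $x\in X$ by density and~\eqref{eq:gain}.
\end{proof}

The second lemma says that the internal model and the gains do not affect the growth of the resolvent. Estimates of this type appear in~\cite{ChiPau23,Pau19,NPS}. We need a two-sided version and give a direct proof.

\begin{lemma}
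\label{lem:compare}
Let Assumption~\textup{\ref{ass:BCS}} hold, let $A$ have compact resolvent, and let $\re K>0$. If there are no transmission zeros in $\Omega$, then $\sigma(A_e)\cap i\R=\sigma(A_K)\cap i\R$. Moreover,
\[
1+\norm{R(i\omega,A_K)}\lesssim1+\norm{R(i\omega,A_e)}\lesssim1+\norm{R(i\omega,A_K)}
\]
for $i\omega\in\rho(A_K)$ with $\omega\in\R$ and $\abs\omega\geq\omega_q+1$.
\end{lemma}

\begin{proof}
Both operators have compact resolvent. By Lemma~\ref{lem:eig} and~\eqref{eq:diss}, a point $\mu\in i\R$ is an eigenvalue of either of them precisely when some nonzero $x\in\ker(\mu-\fA)$ has $\fB x=\fC x=0$. This proves the first claim.

Let $A'$ and $A''$ denote $A_e$ and $A_K$ in either order, with the controller component absent for $A_K$. Suppose that $\xi=(x,x_c)$ is in the domain of one of them, and let $\eta$ be its image under $i\omega$ minus that operator. By~\eqref{eq:diss}, $\norm{\fC x}^2\lesssim\norm\eta\norm\xi$. Since $\norm{R(i\omega,J_c)}\leq1$, we also have $\norm{x_c}\lesssim\norm\eta+\norm{\fC x}$. The boundary condition then gives
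\begin{equation}
\label{eq:apriori}
\norm{(i\omega-\fA)x}+\norm{\fB x}+\norm{\fC x}+\norm{x_c}\lesssim s:=\norm\eta+\sqrt{\norm\eta\norm\xi}.
\end{equation}
In particular $[x,x]\lesssim s^2$, as $\norm{(i\omega-\fA)x}\leq\norm\eta$.

Now let $\xi\in D(A'')$ and $M=1+\norm{R(i\omega,A')}$. Let $g$ be the first component of $R(i\omega,A')(x,0)$. Then $(i\omega-\fA)g=x$ and $\norm g\leq M\norm x$. Applying~\eqref{eq:apriori} to $A'$ yields $\norm{\fB g}+\norm{\fC g}\lesssim\sqrt M\norm x$ and $[g,g]\lesssim M\norm x^2$. By~\eqref{eq:form} with $\mu=i\omega$,
\[
\norm x^2=[x,g]-\iprod{(i\omega-\fA)x}{g}-\iprod{\fB x}{\fC g}-\iprod{\fC x}{\fB g}\lesssim\bigl(\sqrt M\,s+M\norm\eta\bigr)\norm x.
\]
Together with~\eqref{eq:apriori} this gives $\norm\xi\lesssim M\norm\eta+\sqrt{M\norm\eta\norm\xi}$. Hence $\norm\xi\lesssim M\norm\eta$, that is, $\norm{R(i\omega,A'')}\lesssim M$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:abstract}}]
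If the error always tends to zero, then it does so along $\bar x_e$. All $e_\mu$ then vanish, and by Proposition~\ref{prop:steady} there are no zeros in $\Omega$. Conversely, if there are no zeros, the error is given by~\eqref{eq:error}. By~\eqref{eq:HSCL} the operator $R(1,A_e)$ is Hilbert--Schmidt. Lemma~\ref{lem:decay}(a) gives~\eqref{eq:rate}, together with the explicit bound
\[
\norm{e(t)}\leq\frac{\norm{R(1,A_e)}_{\HS}}{\sqrt{2dt}}\norm{(1-A_e)\xi}.
\]
Under~\eqref{eq:uniformHS}, the estimate~\eqref{eq:HSCL} shows that Lemma~\ref{lem:decay}(b) applies to $A_e$, and~\eqref{eq:rateL2} follows.

Exponential stability of $T_e(t)$ excludes zeros in $\Omega$ by Proposition~\ref{prop:steady}. A contraction semigroup on a Hilbert space is exponentially stable if and only if its resolvent exists and is bounded on $i\R$ (the Gearhart--Pr\"uss theorem~\cite[Ch.~V]{EngNag00}). So the equivalence in Theorem~\ref{thm:fast}(a) follows from Lemma~\ref{lem:compare}. The error then decays exponentially, because $e(t)=\fC_eR(1,A_e)T_e(t)(1-A_e)\xi$.

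Consider finally Theorem~\ref{thm:fast}(b). By Lemma~\ref{lem:compare} we have $i\R\subset\rho(A_e)$, and the resolvent bound for $A_K$ is equivalent to the same bound for $A_e$. By the Borichev--Tomilov theorem~\cite[Thm.~2.4]{BorTom10}, the latter is equivalent to $\norm{T_e(t)A_e^{-1}}=O(t^{-1/\beta})$, and also to $\norm{T_e(t)\xi}=o(t^{-1/\beta})$ for all $\xi\in D(A_e)$. Now~\eqref{eq:gain} gives~\eqref{eq:poly}.

For the converse, $T_e(t)$ is strongly stable by the Arendt--Batty--Lyubich--V\~u theorem~\cite[Ch.~V]{EngNag00}. If the plant is energy preserving and~\eqref{eq:poly} holds for zero signals, then
\[
\norm{T_e(t)\xi}^2=2\int_t^\infty\re\iprod{D_ce(s)}{e(s)}\,ds=o(t^{-2/\beta}),\qquad\xi\in D(A_e),
\]
and the resolvent bound follows from the same equivalence.
\end{proof}

We turn to PHS. Let $X=L^2(a,b;\C^n)$ with $\norm x^2=\iprod{\cH x}{x}_{L^2}$, and let $Z=\{x\in X\mid\cH x\in H^N(a,b;\C^n)\}$ with the norm $\norm{\cH x}_{H^N}$. The operators in~\eqref{eq:BCS} are read off from~\eqref{eq:PHS}.

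We check Assumption~\ref{ass:BCS}. For $\cH=I$ and $G_0=0$, part (a) is~\cite[Thm.~4.1]{LeGZwa05}. The term $-G_0$ is bounded and dissipative, and multiplication by $\cH$ from the right preserves the generation property in the weighted norm~\cite[Lem.~7.2.3]{JacZwa12}. Part (b) holds since $Q$ is invertible and $W$ has full rank. With $g=(f_\partial,e_\partial)$, integration by parts gives
\[
\re\iprod{\fA_0x}{x}=\tfrac12\iprod{\Sigma g}{g}-\iprod{G_0\cH x}{\cH x}_{L^2},
\]
so (c) follows from Assumption~\ref{ass:PHS}(b).

It remains to verify the Hilbert--Schmidt conditions. For $N=1$ the argument below reduces to the usual sideways energy estimate; see~\cite[Ch.~9]{JacZwa12}, and~\cite{Sch22} for coefficients of bounded variation. For $N\geq2$ we must separate the spatially growing modes from the others.

\begin{lemma}
\label{lem:HS}
Under Assumption~\textup{\ref{ass:PHS}} the operator $R(1,A)$ is Hilbert--Schmidt. If $\cH$ has bounded variation, then~\eqref{eq:uniformHS} holds.
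\end{lemma}

\begin{proof}
Let $Y$ be a Hilbert space and let $S:Y\to C([a,b];\C^n)$ have norm $c$. For an orthonormal basis $(\varphi_j)$ we have $\sum_j\abs{(S\varphi_j)(z)}^2\leq nc^2$ at every $z$. Therefore, as a map into $L^2$,
\begin{equation}
\label{eq:LinfHS}
\norm S_{\HS}^2\leq n(b-a)c^2.
\end{equation}
By the closed graph theorem $\cH R(1,A)$ is bounded from $X$ to $H^N\subset C([a,b];\C^n)$, which proves the first claim. By the resolvent identity it suffices to prove~\eqref{eq:uniformHS} for $\abs\omega\geq1$. We fix the sign of $\omega$ and put $\nu=\abs\omega^{1/N}$.

\emph{Step 1: Reduction to first order.}
Let $f\in X$ and $v=\cH R(1+i\omega,A)f$. Then $\norm v_{L^2}\lesssim\norm f$ and
\[
\sum_{j=1}^NP_jv^{(j)}+(P_0-G_0)v=(1+i\omega)\cH^{-1}v-f.
\]
Since $P_N$ is invertible, $\norm v_{H^N}\lesssim\norm v_{H^{N-1}}+\nu^N\norm f$. The interpolation inequality $\norm v_{H^j}\lesssim\norm v_{L^2}^{1-j/N}\norm v_{H^N}^{j/N}$ lets us absorb the first term on the right, and then gives $\norm v_{H^j}\lesssim\nu^j\norm f$ for $0\leq j\leq N$. Thus $V=(\nu^{-j}v^{(j)})_{j=0}^{N-1}$ satisfies
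\begin{equation}
\label{eq:firstorder}
V'=\nu M(\cH(z))V+F,\qquad\norm V_{L^2}+\norm F_{L^2}\lesssim\norm f.
\end{equation}
Here $M(h)$ is the block companion matrix
\[
M(h)(V_0,\ldots,V_{N-1})=\bigl(V_1,\ldots,V_{N-1},\,i\sgn(\omega)P_N^{-1}h^{-1}V_0\bigr),
\]
and $h$ ranges over the compact convex set $\mathcal K=\{h=h^\ast\mid\kappa I\leq h\leq\kappa^{-1}I\}$.

\emph{Step 2: Symmetrizers.}
We construct Lipschitz continuous matrix functions $E_\pm$ on $\mathcal K$ such that, for some $c_0>0$,
\begin{equation}
\label{eq:symm}
E_\pm\geq0,\qquad E_++E_-\geq c_0I,\qquad\pm\re(E_\pm M)\geq0.
\end{equation}
The matrix $\Gamma(h)=i\sgn(\omega)h^{-1/2}P_N^{-1}h^{-1/2}$ is invertible, and it is Hermitian or skew-Hermitian. Let $\Lambda=\Gamma^{1/N}$, using a branch of the root that is holomorphic off the ray $e^{i\pi/4}[0,\infty)$. Then $\Lambda$ is normal, invertible and smooth in $h$. With $S=\diag(\Lambda^{-j}h^{-1/2})_{j=0}^{N-1}$, the matrix $M_0=SMS^{-1}$ acts by
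\[
M_0(U_0,\ldots,U_{N-1})=(\Lambda U_1,\ldots,\Lambda U_{N-1},\Lambda U_0).
\]
So $M_0$ is normal, and its eigenvalues $\zeta$ satisfy $\zeta^N\in\sigma(\Gamma)\subset\R\cup i\R$. For all $h\in\mathcal K$ they lie in one set of the form $\{\zeta\mid c_1\leq\abs\zeta\leq c_2,\ \zeta^{4N}>0\}$ with $c_1>0$. This is a finite union of disjoint radial segments. Its parts in $\{\re\zeta>0\}$ and $\{\re\zeta\leq0\}$ are therefore disjoint compact sets. The associated Riesz projections $\Pi_+$ and $\Pi_-$ of $M_0$ are orthogonal. They are given by integrals over fixed contours, and so are smooth in $h$. Since $\Pi_++\Pi_-=I$ and $\pm\re(\Pi_\pm M_0)\geq0$, the matrices $E_\pm=S^\ast\Pi_\pm S$ satisfy~\eqref{eq:symm}. Let $c_L>0$ be a Lipschitz constant for both.

\emph{Step 3: A uniform bound on a subspace of finite codimension.}
Take $\cH$ to be right continuous, and let $\eps=c_0/(4c_L)$. Choose points $a=z_0<\cdots<z_m=b$, independent of $\omega$, such that the variation of $\cH$ on each open interval $(z_{i-1},z_i)$ is at most $\eps$. Let $Y_\omega$ consist of those $f\in X$ for which $V(z_i)=0$ for all $i$. This is a closed subspace of codimension at most $nN(m+1)$.

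Let $f\in Y_\omega$, and write $E_\pm$ for $E_\pm(\cH(z))$. Since $V$ is absolutely continuous, we have on $(z_{i-1},z_i)$, in the sense of measures,
\[
d\iprod{E_\pm V}{V}=\iprod{(dE_\pm)V}{V}+2\re\iprod{E_\pm(\nu MV+F)}{V}\,dz.
\]
Integrate from $z_{i-1}$ to $z$ for $E_-$, and from $z$ to $z_i$ for $E_+$. By~\eqref{eq:symm} the terms containing $\nu$ have the favourable sign in both cases. With~\eqref{eq:firstorder} we obtain
\[
\iprod{E_\pm V(z)}{V(z)}\leq c_L\eps\norm V_\infty^2+c_3\norm f^2,
\]
where $c_3$ is independent of $\omega$ and $f$. Adding the two inequalities gives $c_0\norm V_\infty^2\leq\frac{c_0}2\norm V_\infty^2+2c_3\norm f^2$. Hence $\norm v_\infty\lesssim\norm f$.

By~\eqref{eq:LinfHS}, the Hilbert--Schmidt norm of $R(1+i\omega,A)$ on $Y_\omega$ is bounded uniformly in $\omega$. On $Y_\omega^\perp$ it is at most $\sqrt{nN(m+1)}$, because $\norm{R(1+i\omega,A)}\leq1$.
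\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:main}} and~\textup{\ref{thm:fast}}]
We have seen that~\eqref{eq:PHS} satisfies Assumption~\ref{ass:BCS}. Lemma~\ref{lem:HS} supplies the remaining hypotheses of Theorem~\ref{thm:abstract}.
\end{proof}

The same rates hold for periodic signals with infinitely many harmonics. Let $\tau>0$ and $\mu_k=2\pi ik/\tau$ for $k\in\Z$. We use a diagonal controller as in~\cite{Pau19}, with $X_c=\ell^2(\Z;\C^p)$, $J_c=\diag(\mu_kI)$ and $B_cy=(\gamma_ky)_k$, where $\gamma_k>0$ and $(\gamma_k)\in\ell^2$. Compatibility now includes $x_c(0)\in D(J_c)$.

\begin{corollary}
Let Assumption~\textup{\ref{ass:PHS}} hold, $\delta_c>0$ and $\re D_c>0$. Let $\yref(t)=\sum_ke^{\mu_kt}y_k$ and $\wdist(t)=\sum_ke^{\mu_kt}w_k$. Suppose that $\Pi_k\in Z$ solve
\[
(\mu_k-\fA_0)\Pi_k=B_dw_{1k},\qquad\fB_d\Pi_k=w_{3k},\qquad\fC\Pi_k=y_k,
\]
and that, with $u_k=\fB\Pi_k-w_{2k}$,
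\[
\sum_k\bigl(\norm{w_k}+\norm{\Pi_k}_Z+\abs k\norm{\Pi_k}_X\bigr)<\infty,\qquad\sum_kk^2\gamma_k^{-2}\norm{u_k}^2<\infty.
\]
Then~\eqref{eq:rate} holds for all compatible initial states. If $\cH$ has bounded variation, then~\eqref{eq:rateL2} holds for all initial states.
\end{corollary}

\begin{proof}
The functions $\bar x(t)=\sum_ke^{\mu_kt}\Pi_k$ and $\bar x_c(t)=(e^{\mu_kt}u_k/(\delta_c\gamma_k))_k$ form a classical solution of~\eqref{eq:CL} with zero error, so~\eqref{eq:error} holds. The quantity $\norm{R(1+i\omega,J_c)}_{\HS}^2=p\sum_k\abs{1+i\omega-\mu_k}^{-2}$ is bounded in $\omega$. The claims follow from~\eqref{eq:HSCL} and Lemmas~\ref{lem:HS} and~\ref{lem:decay}.
\end{proof}

\section{Application to Two Coupled Transport Loops}
\label{sec:example}

We consider two transport equations on $[0,1]$ with travel times $\tau_1$ and $\tau_2=\theta\tau_1$, where $1<\theta<2$ and $2\tau_1\omega_q<\pi$. In~\eqref{eq:PHS} we take $N=1$, $P_1=I_2$, $P_0=G_0=0$, $\cH=\diag(1/\tau_1,1/\tau_2)$ and
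\[
W_1=\pmat{1&1&0&0},\qquad W_2=\pmat{0&0&1&-1},\qquad\tilde W=\pmat{0&0&1&0}.
\]
Without disturbances this means $u=f_{\partial,1}+f_{\partial,2}$ and $y=e_{\partial,1}=e_{\partial,2}$. We have $W\Sigma W^T=0$, and equality holds in Assumption~\ref{ass:PHS}(b).

If $\cosh(\lambda\tau_l/2)\neq0$ for $l=1,2$, define $x_\lambda$ by
\[
(\cH x_\lambda)_l(z)=\frac{e^{\lambda\tau_l(z-1/2)}}{\sqrt2\cosh(\lambda\tau_l/2)},\qquad l=1,2.
\]
Then $x_\lambda\in\ker(\lambda-\fA)$, and
\[
\fC x_\lambda=1,\qquad\fB x_\lambda=\tanh(\lambda\tau_1/2)+\tanh(\lambda\tau_2/2).
\]
By the choice of $\tau_1$ this applies to all $\lambda\in\Omega$, so there are no transmission zeros in $\Omega$. Theorem~\ref{thm:main} thus gives $e(t)=o(t^{-1/2})$ for every $\theta$. To show that nothing better is true, we take $\theta$ to be a Liouville number. This is a classical way of producing slow decay in networks of strings~\cite{DagZua06}.

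\begin{proof}[Proof of Theorem~\textup{\ref{thm:sharp}}]
For integers $2\leq k_1<k_2<\cdots$ let
\[
\theta=1+2\sum_{i\geq1}3^{-k_i},\qquad n_j=3^{k_j},\qquad m_j=n_j\Bigl(1+2\sum_{i\leq j}3^{-k_i}\Bigr).
\]
Then $n_j$ and $m_j$ are odd integers, and $\eps_j:=\frac\pi2(n_j\theta-m_j)$ satisfies $0<\eps_j\leq\frac{3\pi}2\,3^{k_j-k_{j+1}}$. Put $t_j=\eps_j^{-2}$. Since $\sqrt t\,r(t)\to0$, we can choose the $k_j$ recursively so that
\begin{equation}
\label{eq:liouville}
\eps_j\leq\frac1j,\qquad\sqrt{t_j}\,r(t_j)\leq\frac1{jn_j}.
\end{equation}
This fixes the plant.

Consider any controller $\dot x_c=F_1x_c-F_2e$, $u=F_3x_c-F_4e$ with matrices $F_i$. Its transfer function $G(\lambda)=F_3R(\lambda,F_1)F_2+F_4$ is holomorphic for large $\abs\lambda$, and bounded there by some $\gamma\geq1$. Put $\phi_\lambda=(x_\lambda,-R(\lambda,F_1)F_2)$. If $\fB x_\lambda+G(\lambda)=0$, then $e^{\lambda t}\phi_\lambda$ is a closed-loop solution with error $e^{\lambda t}$.

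Substitute $\lambda=\frac{2i}{\tau_1}(\frac\pi2n_j+\zeta)$. Since $n_j$ and $m_j$ are odd,
\[
\abs{\cosh(\lambda\tau_1/2)}=\abs{\sin\zeta},\qquad\abs{\cosh(\lambda\tau_2/2)}=\abs{\sin(\eps_j+\theta\zeta)},
\]
and $\fB x_\lambda=-i\cot\zeta-i\cot(\eps_j+\theta\zeta)$. When the two sines are nonzero, the equation $\fB x_\lambda+G(\lambda)=0$ becomes
\begin{equation}
\label{eq:char}
\sin\bigl(\eps_j+(1+\theta)\zeta\bigr)+iG(\lambda)\sin\zeta\,\sin(\eps_j+\theta\zeta)=0.
\end{equation}
Consider the disc $\abs{\zeta+\eps_j/(1+\theta)}\leq\gamma\eps_j^2$. For large $j$, both $\abs{\sin\zeta}$ and $\abs{\sin(\eps_j+\theta\zeta)}$ lie in $[\eps_j/4,\eps_j]$ on this disc. The second term of~\eqref{eq:char} is therefore at most $\gamma\eps_j^2$ in modulus. The first term vanishes at the centre, and its modulus on the boundary is $(1+\theta+o(1))\gamma\eps_j^2$. By Rouch\'e's theorem~\eqref{eq:char} has a root in the disc. So for all $j\geq j_0$ we obtain $\lambda_j$ and $\phi_j=\phi_{\lambda_j}$ such that, with constants independent of $j$,
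\[
\abs{\re\lambda_j}\lesssim\eps_j^2,\qquad\abs{\lambda_j}\lesssim n_j,\qquad\norm{\phi_j}_{X_e}\lesssim\frac1{\eps_j},\qquad\norm{\phi_j}_{Z\times X_c}\lesssim\frac{n_j}{\eps_j}.
\]

If $\re\lambda_j>0$ for some $j$, the solution $e^{\lambda_jt}\phi_j$ proves the theorem. Otherwise, for $c\in\ell^1$ the series $\sum_{j\geq j_0}c_j\eps_jn_j^{-1}e^{\lambda_jt}\phi_j$ converges in $C^1([0,\infty);X_e)$ and in $C([0,\infty);Z\times X_c)$. Its sum is a classical solution with error
\[
e_c(t)=\sum_{j\geq j_0}c_j\frac{\eps_j}{n_j}e^{\lambda_jt}.
\]
We have $\abs{e^{\lambda_jt}}\gtrsim1$ on $[t_j,t_j+1]$. Test the bounded linear maps $c\mapsto e_c(t_j)/r(t_j)$ and $c\mapsto e_c(t_j+\cdot)/r(t_j)\in L^2(0,1)$ on the $j$th unit vector. By~\eqref{eq:liouville} their norms are at least a constant times
\[
\frac{\eps_j}{n_jr(t_j)}=\frac1{n_j\sqrt{t_j}\,r(t_j)}\geq j.
\]
Both claims now follow from the uniform boundedness principle.
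\end{proof}

\section{Conclusions}
\label{sec:concl}

For passive PHS on a bounded interval, the passive internal model controller achieves tracking exactly when there are no transmission zeros at the signal frequencies. The gains are arbitrary, and the error always converges at the rate $o(t^{-1/2})$, which no finite-dimensional linear controller can improve over this class. Stabilizability is relevant only for faster rates.

Two questions are not settled here. We have not decided whether the finite energy estimate~\eqref{eq:rateL2} holds for coefficients $\cH$ of unbounded variation. We have also not treated a singular $\re D_c$, for which the dissipation inequality~\eqref{eq:diss} no longer controls the whole error.

\end{document}
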